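\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\numberwithin{equation}{section}

\newcommand{\clh}{\mathcal{H}}
\newcommand{\clw}{\mathcal{W}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ran}{\operatorname{ran}}

\newtheorem{Theorem}{\sc Theorem}[section]
\newtheorem{Lemma}[Theorem]{\sc Lemma}
\newtheorem{Proposition}[Theorem]{\sc Proposition}
\newtheorem{Definition}[Theorem]{\sc Definition}
\newtheorem{Example}[Theorem]{\sc Example}

\begin{document}

\title[Tridiagonal shifts and Shimorin kernels]{Tridiagonal shifts and Shimorin kernels: a short proof of the Das--Sarkar classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mathcal{H}_k$ be a tridiagonal space on the unit disc with orthonormal basis $f_n(z) = (a_n + b_n z)z^n$, $n \geq 0$. Under standard growth conditions, Das and Sarkar proved that the shift $M_z$ on $\mathcal{H}_k$ is left-invertible if and only if $\inf_n |a_n/a_{n+1}| > 0$, and that its Shimorin kernel is then tridiagonal if and only if $b_0 = 0$ or $M_z$ is a weighted shift. We give short proofs of both statements, with no use of the matrices of $M_z$, of its left inverse, or of their powers. The first holds because $M_z$ is similar to the weighted shift with weights $a_n/a_{n+1}$. The second follows by evaluating the identity $k(z,w) = f_0(z) k_{M_z}(z,w) \overline{f_0(w)}$, coefficient by coefficient, at the zero of $f_0$. The same identity also applies to larger bandwidths and to Aluthge transforms.
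\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An operator $S$ on a Hilbert space is a \textit{weighted shift} if
\[
S e_n = \alpha_n e_{n+1} \qquad (n \geq 0),
\]
for some orthonormal basis $\{e_n\}_{n \geq 0}$ and some bounded sequence of scalars $\{\alpha_n\}_{n \geq 0}$. Multiplication by $z$ on a function space with an orthogonal basis of monomials is the standard example (see Shields \cite{Shields}). Adams and McGuire \cite{AM}, following their work with Paulsen \cite{AMP}, replaced the monomials by the binomials
\begin{equation}\label{eqn: fn}
f_n(z) = (a_n + b_n z) z^n \qquad (n \geq 0),
\end{equation}
where $a_n \neq 0$. The resulting spaces are called tridiagonal. In another direction, Shimorin \cite{SS} attached an analytic kernel to every left-invertible operator. Das and Sarkar \cite{DS} determined when this construction applies to the shift on a tridiagonal space, and when it returns a tridiagonal kernel. The purpose of this paper is to give a simpler proof of their result.

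We first fix the terminology. An \textit{analytic Hilbert space} $\clh_k$ is a Hilbert space of scalar analytic functions on the open unit disc $\D$ with reproducing kernel $k$. Its \textit{shift} is the operator $M_z g = zg$. A kernel with expansion $\sum_{m,n \geq 0} C_{mn} z^m \bar{w}^n$ near the origin has \textit{bandwidth at most $d$} if $C_{mn} = 0$ whenever $|m-n| > d$. For $d = 0$ it is called \textit{diagonal}, and for $d=1$ \textit{tridiagonal}.

If $T$ is a left-invertible operator, set $L_T = (T^*T)^{-1}T^*$ and $\clw = \ker T^*$. The \textit{Shimorin kernel} of $T$ is
\[
k_T(z,w) = P_{\clw} (I - zL_T)^{-1} (I - \bar{w} L_T^*)^{-1}|_{\clw},
\]
where $P_{\clw}$ is the orthogonal projection onto $\clw$, and $|z|, |w|$ are less than the reciprocal of the spectral radius of $L_T$. When $\dim \clw = 1$ we regard $k_T$ as a scalar kernel. Only its Taylor coefficients at the origin will matter.

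Suppose that the functions \eqref{eqn: fn} form an orthonormal basis of $\clh_k$, that $\C[z] \subseteq \clh_k$, and that
\begin{equation}\label{eqn: growth}
\sup_{n \geq 0} \Big|\frac{a_n}{a_{n+1}}\Big| < \infty \quad \text{and} \quad \limsup_{n \to \infty} \Big|\frac{b_n}{a_{n+1}}\Big| < 1.
\end{equation}
The result of Das and Sarkar \cite[Theorems 3.5 and 4.2]{DS} has two parts.
\begin{enumerate}
\item[(A)] \textit{$M_z$ is left-invertible if and only if $\inf_n |a_n/a_{n+1}| > 0$.}
\item[(B)] \textit{In that case, $k_{M_z}$ is tridiagonal if and only if $b_0 = 0$ or $M_z$ is a weighted shift.}
\end{enumerate}
The only earlier proofs we know are those of \cite{DS}. There, (A) is obtained by writing down an infinite matrix for $L = L_{M_z}$, bounding it one diagonal at a time, and multiplying it by the matrix of $M_z$. For (B), the matrices of all the powers $L^p$ and $L^{*p}$ are computed, and the operators $P_{\clw} L^m L^{*n}|_{\clw}$ are then analyzed by induction. None of these computations is needed below.

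In Section \ref{sect: prep}, we record a formula for Taylor coefficients, and we show that the Shimorin kernel of a shift is the original kernel with a rank one factor removed. In Section \ref{sect: left}, we prove (A) by showing that $M_z$ is similar to a weighted shift. In Section \ref{sect: shimorin}, we prove (B). The idea is that if $k_{M_z}$ is tridiagonal, then a zero of $f_0$ must be a zero of every $f_n$. Section \ref{sect: final}, which is not needed for (A) or (B), contains two further applications.

The ingredients have precedents. Describing an analytic Hilbert space by a triangular matrix of Taylor coefficients goes back to \cite{AMP, AM}. A Neumann series in a weighted shift with weights $b_n/a_{n+1}$ is used in \cite[Section 3]{DS2} to prove a compactness statement. Lemma \ref{lemma: factor} says that Shimorin's kernel is the normalized kernel of Curto and Salinas \cite{CS}. It is implicit in Shimorin's construction, and we do not claim it as new (see also \cite{DeSantis} for the link with Cowen--Douglas operators). Our contribution is the deduction of (A) and (B) from these ideas. Apart from elementary facts on Hilbert spaces and reproducing kernels \cite{Aronszajn}, everything we use is proved here.

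\section{Preparatory results}\label{sect: prep}

We follow the terminology of \cite{DS}.

\begin{Definition}
An analytic Hilbert space $\clh_k \supseteq \C[z]$ is a semi-analytic tridiagonal space if it has an orthonormal basis of the form \eqref{eqn: fn}, with all $a_n \neq 0$, for which \eqref{eqn: growth} holds. It is an analytic tridiagonal space if, in addition, $\inf_n |a_n/a_{n+1}| > 0$.
\end{Definition}

Let $\clh_k$ be a semi-analytic tridiagonal space. We write $\hat{g}(n)$ for the $n$-th Taylor coefficient of $g$, and we agree that terms with index $-1$ are zero. Norm convergence in $\clh_k$ implies locally uniform convergence. Hence, for $g = \sum_n x_n f_n \in \clh_k$, we have
\begin{equation}\label{eqn: coefficients}
\hat{g}(n) = a_n x_n + b_{n-1} x_{n-1} \qquad (n \geq 0).
\end{equation}
Applying this to $k(\cdot, z) = \sum_n \overline{f_n(z)} f_n$ and taking conjugates, we get
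\begin{equation}\label{eqn: columns}
k(z,w) = \sum_{n=0}^\infty \big(\bar{a}_n f_n(z) + \bar{b}_{n-1} f_{n-1}(z)\big) \bar{w}^n \qquad (z, w \in \D).
\end{equation}
In particular, $k$ is tridiagonal.

The next lemma holds for any analytic Hilbert space.

\begin{Lemma}\label{lemma: factor}
Let $M_z$ be bounded and left-invertible on an analytic Hilbert space $\clh_k$, and suppose that $\ker M_z^* = \C e$, where $\|e\| = 1$. Then, for $z$ and $w$ near $0$,
\[
k(z,w) = e(z) \, k_{M_z}(z,w) \, \overline{e(w)}.
\]
\end{Lemma}

\begin{proof}
Write $L = L_{M_z}$ and $k_w = k(\cdot, w)$. The operator $L^* M_z^* = M_z (M_z^* M_z)^{-1} M_z^*$ is the identity on $\ran M_z$ and vanishes on $\clw = \C e$, so it equals $I - P_{\clw}$. Since $M_z^* k_w = \bar{w} k_w$, it follows that
\[
(I - \bar{w} L^*) k_w = (I - L^* M_z^*) k_w = P_{\clw} k_w = \overline{e(w)} \, e.
\]
Thus $k_w = \overline{e(w)} (I - \bar{w} L^*)^{-1} e$ for small $w$, and
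\[
k(z,w) = \langle k_w, k_z \rangle = e(z) \, \big\langle (I - zL)^{-1} (I - \bar{w} L^*)^{-1} e, e \big\rangle \, \overline{e(w)}.
\]
The inner product on the right is $k_{M_z}(z,w)$.
\end{proof}

\section{Left-invertibility of tridiagonal shifts}\label{sect: left}

In this section we prove (A). We use Taylor coefficients as coordinates in place of the basis $\{f_n\}_{n \geq 0}$.

\begin{Theorem}\label{thm: left}
Let $\clh_k$ be a semi-analytic tridiagonal space. Then $M_z$ is bounded, and is similar to the weighted shift $S$ on $\ell^2$ with weights $\{a_n/a_{n+1}\}_{n \geq 0}$. In particular, $M_z$ is left-invertible if and only if $\inf_n |a_n/a_{n+1}| > 0$.
\end{Theorem}

\begin{proof}
Let $B$ be the weighted shift on $\ell^2$ with weights $t_n = b_n/a_{n+1}$. By \eqref{eqn: growth}, there is $\rho \in (0,1)$ such that $|t_n| \leq \rho$ for all but finitely many $n$. Then $C = \prod_n \max\{1, |t_n|/\rho\}$ is finite, and
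\[
\|B^m\| = \sup_n |t_n \cdots t_{n+m-1}| \leq C \rho^m \qquad (m \geq 1).
\]
Hence $I + B$ is invertible.

For an analytic function $g$ on $\D$, set $Jg = \{\hat{g}(n)/a_n\}_{n \geq 0}$. If $g = \sum_n x_n f_n \in \clh_k$, then \eqref{eqn: coefficients} reads $Jg = (I+B)x$. So $J$ is a bounded invertible operator from $\clh_k$ onto $\ell^2$. Moreover, $J(zg) = SJg$, because both sequences begin with $0$ and have $\hat{g}(n)/a_{n+1}$ in position $n+1$. An analytic function is determined by its Taylor coefficients, and therefore $zg = J^{-1} S J g \in \clh_k$. That is, $M_z = J^{-1} S J$.

Finally, left-invertibility is preserved by similarity, and $S$ is left-invertible exactly when $S^*S = \operatorname{diag}(|a_n/a_{n+1}|^2)$ is invertible.
\end{proof}

The proof did not use the hypothesis $\C[z] \subseteq \clh_k$. In fact it shows that this hypothesis is automatic, since $Jz^n \in \ell^2$.

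\section{Tridiagonality of Shimorin kernels}\label{sect: shimorin}

We now prove (B). Let $\clh_k$ be an analytic tridiagonal space, so that $M_z$ is left-invertible by Theorem \ref{thm: left}. The function $k(\cdot, 0) = \bar{a}_0 f_0$ is orthogonal to $\ran M_z$, while $f_n = M_z(a_n z^{n-1} + b_n z^n)$ lies in $\ran M_z$ for $n \geq 1$. Hence $\ker M_z^* = \C f_0$, as observed in \cite[Lemma 2.4]{DS}. By Lemma \ref{lemma: factor},
\begin{equation}\label{eqn: key}
k(z,w) = f_0(z) \, k_{M_z}(z,w) \, \overline{f_0(w)}
\end{equation}
near the origin. Since $f_0(0) = a_0 \neq 0$, this identity determines $k_{M_z}$. The example of \cite[Example 4.1]{DS} already shows what can go wrong.

\begin{Example}
Take $a_n = 1$ for all $n$, $b_0 = \frac{1}{2}$, and $b_n = 0$ for $n \geq 1$. Then \eqref{eqn: key} gives
\[
k_{M_z}(z,w) = 1 + \frac{z \bar{w}}{(1 + \frac{z}{2})(1 + \frac{\bar{w}}{2})(1 - z\bar{w})}.
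\]
The coefficient of $\bar{w}$ has a pole at the zero of $f_0$. It is therefore not a polynomial in $z$, and $k_{M_z}$ is not tridiagonal.
\end{Example}

Such a pole is the only obstruction.

\begin{Theorem}\label{thm: main}
Let $\clh_k$ be an analytic tridiagonal space. The following are equivalent:
\begin{enumerate}
\item $k_{M_z}$ is tridiagonal.
\item $b_0 = 0$, or $\{b_n/a_n\}_{n \geq 0}$ is constant.
\item $b_0 = 0$, or $M_z$ is a weighted shift with respect to $\{f_n\}_{n \geq 0}$.
\item $b_0 = 0$, or $M_z$ is a weighted shift with respect to some orthonormal basis.
\end{enumerate}
\end{Theorem}

\begin{proof}
$(1) \Rightarrow (2)$: Write $k_{M_z}(z,w) = \sum_n q_n(z) \bar{w}^n$. By (1), each $q_n$ is a polynomial. Comparing the coefficients of $\bar{w}^n$ in \eqref{eqn: key}, with the help of \eqref{eqn: columns}, we find
\[
\bar{a}_n f_n + \bar{b}_{n-1} f_{n-1} = f_0 \cdot (\bar{a}_0 q_n + \bar{b}_0 q_{n-1}) \qquad (n \geq 1).
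\]
Both sides are polynomials, so the equality holds on all of $\C$. Suppose $b_0 \neq 0$, and let $\lambda = -a_0/b_0$ be the zero of $f_0$. Evaluating at $\lambda$ gives
\[
\bar{a}_n f_n(\lambda) = - \bar{b}_{n-1} f_{n-1}(\lambda) \qquad (n \geq 1),
\]
and so $f_n(\lambda) = 0$ for all $n$, by induction. As $\lambda \neq 0$, this means that $b_n/a_n = -1/\lambda$ for all $n$.

\smallskip
\noindent $(2) \Rightarrow (3)$: If $b_n/a_n = c$ for all $n$, then $f_n = a_n (1 + cz) z^n$, and hence $M_z f_n = \frac{a_n}{a_{n+1}} f_{n+1}$.

\smallskip
\noindent $(3) \Rightarrow (4)$ is trivial.

\smallskip
\noindent $(4) \Rightarrow (1)$: If $b_0 = 0$, then \eqref{eqn: key} gives $k_{M_z} = k/|a_0|^2$, which is tridiagonal. Suppose instead that $M_z e_n = \alpha_n e_{n+1}$ for an orthonormal basis $\{e_n\}_{n \geq 0}$. Then $e_0 \in \ker M_z^* = \C f_0$, and $\alpha_n \neq 0$ because $M_z$ is injective. So $e_n = \gamma_n z^n f_0$ for some scalars $\gamma_n$, and
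\[
k(z,w) = \sum_{n=0}^\infty e_n(z) \overline{e_n(w)} = f_0(z) \Big(\sum_{n=0}^\infty |\gamma_n|^2 z^n \bar{w}^n \Big) \overline{f_0(w)}.
\]
By \eqref{eqn: key}, $k_{M_z}$ is diagonal.
\end{proof}

This completes the proofs of (A) and (B). Note that $(1) \Rightarrow (2)$ used only that each $q_n$ is a polynomial. Thus, if (2) fails, then $k_{M_z}$ does not even have finite bandwidth.

\section{Final comments and applications}\label{sect: final}

Our first application concerns bases of higher degree, as considered in \cite{AM}. The argument is the familiar one showing that the Cholesky factor of a band matrix is banded (see \cite{AMP} for Cholesky factorizations of analytic kernels).

\begin{Proposition}
Let $\clh_k \supseteq \C[z]$ be an analytic Hilbert space with orthonormal basis $\{z^n p_n\}_{n \geq 0}$, where each $p_n$ is a polynomial with $p_n(0) \neq 0$. Suppose $M_z$ is bounded and left-invertible. Then $k_{M_z}$ has bandwidth at most $d$ if and only if every $p_n/p_0$ is a polynomial of degree at most $d$.
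\end{Proposition}

\begin{proof}
As in Section \ref{sect: shimorin}, $\ker M_z^* = \C p_0$. Set $g_n = z^n p_n/p_0$. By Lemma \ref{lemma: factor}, $k_{M_z}(z,w) = \sum_n g_n(z) \overline{g_n(w)}$ near the origin. The coefficient of $\bar{w}^n$ is therefore
\[
q_n = \sum_{j=0}^n \overline{\hat{g}_j(n)} \, g_j.
\]
Since $\hat{g}_n(n) \neq 0$ for all $n$, the functions $q_0, \ldots, q_n$ and $g_0, \ldots, g_n$ have the same span. The coefficient matrix of $k_{M_z}$ is Hermitian, so its bandwidth is at most $d$ exactly when each $q_n$ is a polynomial of degree at most $n+d$. By the equality of spans, this is equivalent to the same condition on each $g_n$, which is the assertion.
\end{proof}

Our second application concerns the Aluthge transform \cite{Aluthge}. Let $\clh_k$ be an analytic tridiagonal space, and let $A = (M_z^* M_z)^{1/2}$. Since $A$ is invertible, the Aluthge transform of $M_z$ is $\tilde{M}_z = A^{1/2} M_z A^{-1/2}$. Two kernels are associated with it in \cite[Section 7]{DS}: the \textit{Shimorin-Aluthge kernel} $k_{\tilde{M}_z}$, and the \textit{standard Aluthge kernel}
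\[
\tilde{k}(z,w) = \langle A^{-1} k(\cdot, w), k(\cdot, z) \rangle.
\]
By \cite[Corollary 8.4]{DS}, if $b_0 = b_1 = 0$ and only finitely many $b_n$ are nonzero, then one of these kernels is tridiagonal if and only if the other is. In fact they are proportional, and the finiteness assumption is unnecessary.

\begin{Proposition}
If $b_0 = b_1 = 0$, then $\tilde{k} = |a_0 a_1| \, k_{\tilde{M}_z}$ near the origin.
\end{Proposition}

\begin{proof}
As in \cite[Theorem 7.7]{DS}, let $\clh'$ be the space $\clh_k$ with the equivalent inner product $\langle Af, g \rangle$. Its kernel is $\tilde{k}$, and $A^{1/2} : \clh' \to \clh_k$ is a unitary that carries the shift on $\clh'$ to $\tilde{M}_z$. Hence these two operators have the same scalar Shimorin kernel. The range of the shift is closed and of codimension one in $\clh'$, and $\tilde{k}(\cdot, 0) \neq 0$ is orthogonal to it. So Lemma \ref{lemma: factor} applies to $\clh'$ with $e = \tilde{k}(\cdot, 0)/\tilde{k}(0,0)^{1/2}$.

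Now $z f_0 = \frac{a_0}{a_1} f_1$. For $n \geq 1$, the function $z f_n$ vanishes to second order at $0$, and so it is orthogonal to $f_1$ by \eqref{eqn: coefficients}. Thus $A^2 f_0 = |a_0/a_1|^2 f_0$, and
\[
\tilde{k}(\cdot, 0) = A^{-1}(\bar{a}_0 f_0) = |a_0 a_1|.
\]
Therefore $e$ is the constant $|a_0 a_1|^{1/2}$, and the result follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM}
G.~T. Adams and P.~J. McGuire, \emph{Analytic tridiagonal reproducing kernels}, J. London Math. Soc. (2) 64 (2001), 722--738.

\bibitem{AMP}
G.~T. Adams, P.~J. McGuire and V.~I. Paulsen, \emph{Analytic reproducing kernels and multiplication operators}, Illinois J. Math. 36 (1992), 404--419.

\bibitem{Aluthge}
A. Aluthge, \emph{On $p$-hyponormal operators for $0<p<1$}, Integral Equations Operator Theory 13 (1990), 307--315.

\bibitem{Aronszajn}
N. Aronszajn, \emph{Theory of reproducing kernels}, Trans. Amer. Math. Soc. 68 (1950), 337--404.

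\bibitem{CS}
R.~E. Curto and N. Salinas, \emph{Generalized Bergman kernels and the Cowen--Douglas theory}, Amer. J. Math. 106 (1984), 447--488.

\bibitem{DS}
S. Das and J. Sarkar, \emph{Tridiagonal kernels and left-invertible operators with applications to Aluthge transforms}, Rev. Mat. Iberoam. 39 (2023), 397--437. Statement numbers refer to arXiv:2009.03410.

\bibitem{DS2}
S. Das and J. Sarkar, \emph{Tridiagonal shifts as compact $+$ isometry}, Arch. Math. (Basel) 119 (2022), 507--518.

\bibitem{DeSantis}
D. DeSantis, \emph{Operator algebras generated by left invertibles}, arXiv:1809.04700.

\bibitem{Shields}
A.~L. Shields, \emph{Weighted shift operators and analytic function theory}, Topics in Operator Theory, Math. Surveys 13, Amer. Math. Soc., Providence, RI, 1974, 49--128.

\bibitem{SS}
S. Shimorin, \emph{Wold-type decompositions and wandering subspaces for operators close to isometries}, J. Reine Angew. Math. 531 (2001), 147--189.

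\end{thebibliography}

\end{document}
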